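# A short proof of the derived Atiyah–Segal completion theorem for equivariant G-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlsson and Joshua proved that the derived completion of equivariant G-theory is the G-theory of the Borel construction. We give a short proof from localization and homotopy invariance, with no reduction to a torus. After tensoring with the K-theory of the ground field, pullback to the variety of bases of a representation is injective, and one diagram chase then computes the Borel tower. The proof works for every affine group scheme of finite type over a field and every separated algebraic space of finite type. It also gives the version of Krishna and Nath for Lurie's completion.

## 1. The theorem

Let $k$ be a field, $G$ an affine group scheme of finite type over $k$, and $H\subseteq G$ a closed subgroup scheme. An *$H$-space* is a separated algebraic space of finite type over $k$ with an action of $H$. Representations are finite-dimensional. Limits and tensor products of spectra are derived.

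For an $H$-space $Y$, let $\mathbf G(Y,H)$ be the connective K-theory spectrum of $H$-equivariant coherent sheaves on $Y$. It is a module over $A=\mathbf K(\operatorname{Rep}G)$. Forgetting the action gives a map of connective commutative ring spectra
$$\rho_G\colon A\longrightarrow B=\mathbf K(k).$$
On $\pi_0$ this is the rank map $R(G)\to\mathbb Z$, whose kernel we call $I$. The *derived completion* [Ca] of an $A$-module $C$ is
$$C^\wedge_{\rho_G}=\operatorname{Tot}\bigl([s]\mapsto C\otimes_A B^{\otimes_A(s+1)}\bigr).$$
Completion along any other map of commutative ring spectra is defined in the same way.

A *model of $EG$* is a representation $W$ of $G$ with $G$-stable open subsets $U_m\subseteq W^m$ for $m\ge1$. We require that the $U_m$ are not all empty, that $G$ acts freely on them, and that
$$(U_m\times W)\cup(W\times U_m)\subseteq U_{m+1}.\tag{1}$$
In the *standard model*, $W$ is faithful and $U_m$ is the largest stable open subset on which $G$ acts freely. This is the model of Totaro and Morel–Voevodsky used to state the theorem in [CJ, §2.1]. Every admissible gadget in the sense of [CJ, Definition 4.1] is also a model.

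Fix a model and an $H$-space $X$, and put
$$M=\mathbf G(X,H),\qquad M_m=\mathbf G(X\times U_m,H)\simeq \mathbf G(U_m\times_HX).$$
Pullback along $u\mapsto(u,0)$ makes $(M_m)$ a tower under $M$. By definition, $\mathbf G(EG\times_HX)=\lim_m M_m$.

**Theorem.**

**(i)** *The pullback map $\mathbf G(X,H)\to\mathbf G(EG\times_HX)$ factors through an equivalence*
$$\mathbf G(X,H)^\wedge_{\rho_G}\xrightarrow{\ \simeq\ }\mathbf G(EG\times_HX).$$
*More generally, $(E\otimes_AM)^\wedge_{\rho_G}\simeq\lim_m(E\otimes_AM_m)$, naturally in the bounded-below $A$-module $E$.*

**(ii)** *Let $\ell$ be a prime, $\mathbb H$ the Eilenberg–Mac Lane spectrum of $\mathbb Z/\ell$, and $\rho_\ell\colon\mathbb S\to\mathbb H$ its unit. Write $\rho_\ell\circ\rho_G$ for the map $A\to B\wedge\mathbb H$. For every smash power $T$ of $\mathbb H$,*
$$(\mathbf G(X,H)\wedge T)^\wedge_{\rho_G}\simeq \mathbf G(EG\times_HX)\wedge T.$$
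*Moreover,*
$$\mathbf G(X,H)^\wedge_{\rho_\ell\circ\rho_G}\simeq\lim_m\,(M_m)^\wedge_{\rho_\ell}\simeq \mathbf G(EG\times_HX)^\wedge_{\rho_\ell}.$$

*All these equivalences are contravariantly natural for flat equivariant maps in $X$.*

### Previous results

Thomason [Th86] proved an analogue of the Atiyah–Segal theorem [AS] for Bott-inverted G-theory with finite coefficients. He predicted that a completion at the level of spectra would remove the finiteness hypotheses. Krishna [Kr] proved an integral theorem for connected split reductive groups acting on smooth projective schemes.

The main theorem of Carlsson and Joshua [CJ, Theorem 1.3] consists of (i) with $E=A$ and (ii) with $\ell\neq\operatorname{char}k$, in two cases:

- $G$ is connected split reductive, the representation ring of its maximal torus is finite free over $R(G)$, and $X$ is a closed $G$-subscheme of a regular $G$-scheme.
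- $G=H$ is a split torus and $X$ is a separated algebraic space.

Their proof passes from $G$ to a product of general linear groups, and then through the flag variety to a maximal torus. Each passage needs a comparison theorem for completions. Motivic slices are used to compare the resulting models of $EG$. The torus case uses a Künneth formula and iterated completions.

Reduction to a torus is also the method of [CJP], for homotopy K-theory, and of Tabuada and Van den Bergh [TV], for smooth filtrable schemes. Elmanto, Kubrak and Sosnilo [EKS] build on [TV] to treat singular stacks with nice stabilizers in characteristic zero.

The most general earlier result for G-theory that I know is due to Krishna and Nath [KN, Theorem 1.4]. For a smooth affine group $G$ over any field and any $G$-space $X$, they identify $\mathbf G(EG\times_GX)$ with Lurie's $I$-completion of $\mathbf G(X,G)$. As they note, this completion is a priori different from the one above.

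### What is new

The main contribution is the argument of §3, which treats all groups at once. It uses no tori, flag varieties or motivic homotopy theory. It needs no comparison of models or of completions, and no structure theorem for $R(G)$, not even that it is Noetherian. No result of [CJ] or [KN] is used.

The proof removes the extra hypotheses on $G$ and $X$ in [CJ]. In §6 we deduce the Krishna–Nath theorem from it, without assuming that $G$ is smooth.

Several ingredients have precedents. Euler classes are used to prove topological completion theorems in [AHJM]. The classes $c_j$ below are, up to sign, K-theoretic Chern classes of a representation. Schwede [Sch] uses the analogous classes, and the analogous Gysin sequences, in equivariant bordism. Lemma 1 is related to Merkurjev's comparison of equivariant and ordinary G-theory [Me]. Lemma 4 is the usual nilpotence argument for free actions, as in [AS]. Lemma 5 is a standard Postnikov argument, as in [Bo] and [Ca].

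## 2. Standard facts

We use the following foundations of equivariant G-theory, due to Quillen [Qu] and Thomason ([Th87], especially Theorems 2.7 and 4.1; see also [Th86, §1]).

**(G1) Functoriality and additivity.** The spectrum $\mathbf G(Y,H)$ is a module over the $A$-algebra $\mathbf K(Y,H)$, the K-theory of equivariant vector bundles. It has pullbacks for equivariant maps of finite Tor-dimension and pushforwards for finite equivariant maps. For a finite exact sequence of exact functors, the alternating sum of the induced maps is zero.

**(G2) Localization.** For a stable closed subspace $Z\subseteq Y$ there is a fibre sequence, natural for flat pullback,
$$\mathbf G(Z,H)\to\mathbf G(Y,H)\to\mathbf G(Y\smallsetminus Z,H).$$
Every stable open subspace is the complement of such a $Z$: pull back the reduced complement from the stack $[Y/H]$.

**(G3) Homotopy invariance.** Pullback along the projection of an equivariant vector bundle is an equivalence.

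All the functors and exact sequences to which we apply these facts commute with tensoring by representations of $G$. Since K-theory is lax symmetric monoidal [BGT], the facts hold in $A$-modules. This includes additivity, because the category of short exact sequences is again a module over $\operatorname{Rep}G$. So for any $A$-module $E$, the graded $R(G)$-modules
$$h^E(Y)=\pi_*\bigl(E\otimes_A\mathbf G(Y,H)\bigr)$$
inherit (G1)–(G3), with a long exact sequence in (G2).

We need two more general facts.

**(Q) Quotients.** If $H$ acts freely on an $H$-space $Y$, then $Y$ is an $H$-torsor over a quasi-separated algebraic space $Y/H$ of finite type. Such a space has a dense open subscheme [St, Tags 06PH and 06NH].

**(T) The Adams tower.** Let $J$ be the fibre of $A\to B$. For every $A$-module $C$, the fibre of $C\to C^\wedge_{\rho_G}$ is $\lim_s\,(J^{\otimes_As}\otimes_AC)$. This is a formal identity, valid for any map of commutative ring spectra [MNN, Proposition 2.14].

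## 3. The Borel tower after tensoring with a $B$-module

In this section $N$ is a $B$-module and $h=h^N$. The ring $R(G)$ acts on $h(Y)$ through $\pi_0B=\mathbb Z$. Therefore
$$I\cdot h(Y)=0\quad\text{for every $H$-space }Y.\tag{2}$$

**Lemma 1.** *Let $V$ be an $n$-dimensional representation of $G$, and let $F_j\subseteq V^j$ be the open subscheme of linearly independent $j$-tuples. For every $H$-space $Y$, the pullback $h(Y)\to h(Y\times F_n)$ is injective.*

*Proof.* Fix $0\le j<n$ and put $P=Y\times F_j$. Since $F_0=\operatorname{Spec}k$, it suffices to show that $h(P)\to h(Y\times F_{j+1})$ is injective.

The $j$ tautological vectors are equivariant sections of the bundle $p\colon P\times V\to P$. They span an equivariantly trivial subbundle $q\colon L\to P$ of rank $j$. The complement of the inclusion $i\colon L\to P\times V$ is $Y\times F_{j+1}$.

Let $\mathcal Q$ be the quotient bundle on $P$, of rank $n-j$. For an equivariant coherent sheaf $\mathcal F$ on $P$ we have the Koszul resolution
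$$0\to p^*(\Lambda^{n-j}\mathcal Q^\vee\otimes\mathcal F)\to\cdots\to p^*(\mathcal Q^\vee\otimes\mathcal F)\to p^*\mathcal F\to i_*q^*\mathcal F\to0 .$$
It is exact because, locally on $P$, the subbundle $L$ is cut out by $n-j$ of the fibre coordinates. By additivity,
$$i_*q^*(x)=p^*(e\cdot x),\qquad e=\sum_{a=0}^{n-j}(-1)^a[\Lambda^a\mathcal Q^\vee]\in K_0(P,H).$$

We have $[\mathcal Q^\vee]=[V^\vee]-j$, and the map $R(G)\to K_0(P,H)$ commutes with $\lambda$-operations. Hence $e$ is the image of
$$c_j=\sum_{a=0}^{n-j}(-1)^a\lambda^a\bigl([V^\vee]-j\bigr)\in R(G).$$
Under the isomorphisms $q^*$ and $p^*$ of (G3), the localization sequence of $i$ becomes
$$\cdots\to h(P)\xrightarrow{\ c_j\ }h(P)\longrightarrow h(Y\times F_{j+1})\to\cdots.\tag{3}$$
The rank of $c_j$ is $(1-1)^{n-j}=0$. So $c_j\in I$, and it acts as zero by (2). ∎

**Lemma 2.** *There is an $r\geq 1$ such that $h(Y)\to h(Y\times U_r)$ is injective for every $H$-space $Y$.*

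*Proof for the standard model.* Take $V=W$ and $r=n=\dim W$. Since $W$ is faithful, $G$ acts freely on $F_n$. Thus $F_n\subseteq U_n$, and Lemma 1 applies.

*Proof for an arbitrary model.* Choose $b$ with $U_b\ne\emptyset$, and put $V=W^b$ and $n=\dim V$. Choose a nonzero polynomial $f$ on $V$ with $\{f\ne0\}\subseteq U_b$. Let $d=\deg f$ and $r=b(d+1)^n$.

Let $k'/k$ be a finite separable extension containing a subset $S$ with $d+1$ elements. Consider the equivariant $k$-morphism
$$\varphi\colon F_n\times\operatorname{Spec}k'\to V^{S^n}=W^r,\qquad (v_1,\dots,v_n)\mapsto\Bigl(\sum_ia_iv_i\Bigr)_{a\in S^n}.$$
For any basis $(v_i)$ over an extension of $k'$, the polynomial $f(\sum x_iv_i)$ is nonzero of degree $d$. It cannot vanish on all of $S^n$, so some component of $\varphi(v)$ lies in $U_b$. By (1), $\varphi$ lands in $U_r$.

The source and target of $\varphi$ are smooth. So $\varphi$ has finite Tor-dimension, as does its flat base change $\mathrm{id}_Y\times\varphi$. If $y\in h(Y)$ vanishes on $Y\times U_r$, it therefore vanishes on $Y_{k'}\times F_n$. By Lemma 1 it vanishes on $Y_{k'}$, and pushing forward to $Y$ gives $[k':k]\,y=0$.

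If $k$ is infinite, take $k'=k$. If $k$ is finite, use two sufficiently large extensions of coprime degrees. In both cases $y=0$. ∎

**Proposition 3.** *For every $B$-module $N$, the map $N\otimes_AM\to\lim_m(N\otimes_AM_m)$ is an equivalence.*

*Proof.* Take $r$ as in Lemma 2, and let $m\ge r$. The map $h(X)\to h(X\times U_m)$ is injective, because its composite with the transition map to $h(X\times U_r)$ is injective. We claim that the transition map
$$h(X\times U_{m+r})\to h(X\times U_m)$$
has image in $h(X)$.

Let $x\in h(X\times U_{m+r})$ have image $y$. By (1), $U_{m+r}$ contains the open sets $U_m\times W^r$ and $W^m\times U_r$. By (G3), the restriction of $x$ to $X\times U_m\times W^r$ is pulled back from $X\times U_m$. Restricting to the zero section shows that it is the pullback of $y$. Hence the pullback $y'$ of $y$ to $X\times U_m\times U_r$ is a restriction of $x$. In particular, $y'$ extends to $X\times W^m\times U_r$.

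Let $Z\subseteq W^m$ be a stable closed subscheme with complement $U_m$. Flat pullback gives a map of localization sequences
$$
\begin{array}{ccccc}
h(X\times W^m)&\longrightarrow&h(X\times U_m)&\xrightarrow{\ \partial\ }&h(X\times Z)\\
\downarrow&&\downarrow&&\downarrow\\
h(X\times W^m\times U_r)&\longrightarrow&h(X\times U_m\times U_r)&\xrightarrow{\ \partial\ }&h(X\times Z\times U_r).
\end{array}
$$
Since $y'$ extends, $\partial y'=0$. The right vertical map is injective by Lemma 2, applied to $Y=X\times Z$. So $\partial y=0$, and $y$ comes from $h(X\times W^m)=h(X)$. This proves the claim.

Thus any $r$ consecutive transition maps in the tower $h(X\times U_m)/h(X)$ compose to zero. In each degree we obtain
$$\lim_m h(X\times U_m)=h(X),\qquad {\lim_m}^1\,h(X\times U_m)=0.$$
The Milnor exact sequence finishes the proof. ∎

## 4. Each stage of the Borel tower is complete

**Lemma 4.** *Suppose that $H$ acts freely on the $H$-space $Y$ and that $\dim Y/H\le d$. Then $I^{d+1}h^E(Y)=0$ for every $A$-module $E$.*

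*Proof.* We use induction on $d$, starting with $d=-1$ and $Y$ empty.

An element $a\in I$ is a difference of two representations of the same dimension. By (Q), these define vector bundles on $Y/H$, and both are trivial on some dense open subscheme. Let $Y^\circ\subseteq Y$ be the preimage of that subscheme, and $Z$ the preimage of its reduced complement.

Then $a$ maps to zero in $K_0(Y^\circ,H)$. So for $x\in h^E(Y)$, the class $ax$ vanishes on $Y^\circ$, and by (G2) it comes from $h^E(Z)$. Since $\dim Z/H\le d-1$, induction gives $I^dax=0$. ∎

**Lemma 5.** *Let $C$ be a bounded-below $A$-module whose homotopy groups are killed by a power of $I$. Then $C\to C^\wedge_{\rho_G}$ is an equivalence.*

*Proof.* Let $D$ be the exact functor sending an $A$-module to the fibre of its completion map. It vanishes on $B$-modules, because for these the augmented cosimplicial object has an extra codegeneracy.

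An $A$-module with a single nonzero homotopy group, killed by $I$, is a module over $\pi_0A/I=\pi_0B$ and hence over $B$. Each Postnikov truncation $\tau_{\le i}C$ is a finite extension of such modules: filter its homotopy groups by powers of $I$. Therefore $D(\tau_{\le i}C)=0$, and $D(C)\simeq D(\tau_{>i}C)$.

The fibre $J$ of $A\to B$ is connective, since $\pi_0A\to\pi_0B$ is onto. By (T) and the Milnor sequence, $D(\tau_{>i}C)$ has no homotopy in degrees below $i$. As $i$ is arbitrary, $D(C)=0$. ∎

## 5. Proof of the theorem

**Part (i).** Let $E$ be a bounded-below $A$-module. Consider the commutative square
$$
\begin{array}{ccc}
E\otimes_AM&\longrightarrow&\lim_m\,(E\otimes_AM_m)\\
\downarrow&&\ \ \downarrow{\scriptstyle\beta}\\
(E\otimes_AM)^\wedge_{\rho_G}&\xrightarrow{\ \alpha\ }&\lim_m\,(E\otimes_AM_m)^\wedge_{\rho_G}.
\end{array}
$$
Apply Proposition 3 to $N=E\otimes_AB^{\otimes_A(s+1)}$ for each $s\geq0$. Since $\operatorname{Tot}$ commutes with limits, $\alpha$ is an equivalence.

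The group $H$ acts freely on $X\times U_m$, and $E\otimes_AM_m$ is bounded below. By Lemmas 4 and 5, $\beta$ is an equivalence.

So $\beta^{-1}\alpha$ is the required equivalence. It is natural in $E$ and for flat maps in $X$, because the square is.

**Part (ii).** Taking $E=A\wedge T$ in (i) gives
$$(M\wedge T)^\wedge_{\rho_G}\simeq\lim_m\,(M_m\wedge T).\tag{4}$$
For the first assertion, it remains to check that the natural map
$$(\lim_mM_m)\wedge T\to\lim_m\,(M_m\wedge T)\tag{5}$$
is an equivalence.

The spectrum $T$ has a cell structure with finite skeleta $T^{(d)}$, and (5) is an equivalence with $T^{(d)}$ in place of $T$. With $T/T^{(d)}$ in place of $T$, neither side has homotopy in degrees below $d$, since all $M_m$ are connective. So the cofibre of (5) has no homotopy in degrees below $d$, for every $d$, and is zero.

The cosimplicial object that defines $M^\wedge_{\rho_\ell\circ\rho_G}$ is the diagonal of
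$$([s],[t])\mapsto\bigl(M\otimes_AB^{\otimes_A(s+1)}\bigr)\wedge\mathbb H^{\wedge(t+1)}.$$
Its totalization can be computed first in $s$ and then in $t$. By (4),
$$M^\wedge_{\rho_\ell\circ\rho_G}\simeq\operatorname{Tot}_t\lim_m\bigl(M_m\wedge\mathbb H^{\wedge(t+1)}\bigr).$$
Interchanging the limits identifies the right side with $\lim_m(M_m)^\wedge_{\rho_\ell}$. By (5), it is also $(\lim_mM_m)^\wedge_{\rho_\ell}$. All these maps are natural for flat maps in $X$. ∎

## 6. Two consequences

The proof in [CJ] needs comparisons between models and between completions as inputs. For $\mathbf G(X,H)$, they now follow from the theorem.

**Corollary 6.** *Up to equivalence under $\mathbf G(X,H)$, the spectrum $\mathbf G(EG\times_HX)$ does not depend on the model. Moreover, $\mathbf G(X,H)^\wedge_{\rho_G}\simeq\mathbf G(X,H)^\wedge_{\rho_H}$.*

*Proof.* The left side of (i) does not involve the model. For the second statement, a model of $EG$ is also a model of $EH$. Apply (i) to both $H\subseteq G$ and $H\subseteq H$. ∎

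We recall Lurie's completion [Lu, §7.3] at a finitely generated ideal $\mathfrak a=(x_1,\dots,x_t)$ of $\pi_0A$. It depends only on the radical of $\mathfrak a$. A module $C$ is $\mathfrak a$-complete when $\lim(\cdots\xrightarrow{x_i}C\xrightarrow{x_i}C)=0$ for each $i$. A map to an $\mathfrak a$-complete module is the $\mathfrak a$-completion exactly when it becomes an equivalence after tensoring with the Koszul module $A/x_1\otimes_A\cdots\otimes_AA/x_t$.

**Corollary 7.** *There is a finitely generated ideal $\mathfrak a\subseteq I$ that contains a power of $I$. For any such ideal, the map $\mathbf G(X,H)\to\mathbf G(EG\times_HX)$ is the $\mathfrak a$-completion.*

For $H=G$ smooth, this is [KN, Theorem 1.4].

*Proof.* The derivation of (3) did not use (2), so that sequence is also exact for $h^A$. Apply it with $H=G$, $Y=\operatorname{Spec}k$ and $V$ faithful. Since the spectra are connective, it gives
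$$\pi_0\mathbf G(F_n,G)=R(G)/(c_0,\dots,c_{n-1}).$$
By Lemma 4, the ideal $(c_0,\dots,c_{n-1})\subseteq I$ contains a power of $I$.

Now let $\mathfrak a=(x_1,\dots,x_t)$ be any ideal as in the statement, and let $E$ be its Koszul module. By Lemma 4, each $M_m$ is $\mathfrak a$-complete, and hence so is $\lim_mM_m$.

Each $x_i^2$ kills $\pi_*(E\otimes_AM)$, so some power of $I$ does too. Lemma 5 and part (i) of the theorem give
$$E\otimes_AM\simeq(E\otimes_AM)^\wedge_{\rho_G}\simeq\lim_m(E\otimes_AM_m)\simeq E\otimes_A\lim_mM_m.$$
The last equivalence holds because $E$ is a finite $A$-module. ∎
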